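# A short proof of Shepherdson's theorem for the power function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovalyov proved that the models of $\mathsf{IOpen}+\mathsf T_{x^y}$ are exactly the $x^y$-integer parts of real closed exponential fields satisfying $\exp(x)\ge 1+x$. We give a short proof. The graph of the exponential is defined in one step, as the set of pairs $(\lim n(q_n-1),\ \lim q_n^n)$. A single consequence of Bernoulli's inequality shows that this function is both total and onto. The proof also shows that several axioms of $\mathsf T_{x^y}$ are redundant, including the existence of integer logarithms.

## 1. Introduction

### The theorem

Let $M$ be a discretely ordered ring and $M^+$ its nonnegative part. We call $M$ an *integer part* of an ordered field $R\supseteq M$ if for every $r\in R$ there is $\lfloor r\rfloor\in M$ with $\lfloor r\rfloor\le r<\lfloor r\rfloor+1$. The theory $\mathsf{IOpen}$ is that of discretely ordered semirings with induction for quantifier-free formulas in $+,\cdot,0,1,\le$.

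An *exponential* on $R$ is an increasing isomorphism $\exp\colon(R,+)\to(R^{>0},\cdot)$, with inverse $\log$. It *induces* the power function $a^b=\exp(b\log a)$ for $a>0$, with $0^0=1$ and $0^b=0$ for $b>0$.

The theory $\mathsf T_{x^y}$ of [6] has the following axioms, with variables ranging over $M^+$.

- (T1) $x^0=1$.
- (T2) $x^1=x$.
- (T3) $1^x=1$.
- (T4) $x^{y+z}=x^yx^z$.
- (T5) $(xy)^z=x^zy^z$.
- (T6) $(x^y)^z=x^{yz}$.
- (T7) $x>1\to(y<z\leftrightarrow x^y<x^z)$.
- (T8) $x>0\to(y<z\leftrightarrow y^x<z^x)$.
- (T9) $x>0\to\exists y\,(2^y\le x<2^{y+1})$.
- (T10) $y>0\to\exists z\,(z^y\le x<(z+1)^y)$.
- (T11) $x>0\wedge y>0\to x^zy+zy^{z+1}\ge y^{z+1}+zxy^z$.

Axiom (T11) is Bernoulli's inequality $(x/y)^z\ge1+z(x/y-1)$ with denominators cleared.

**Theorem 1** (Kovalyov [6, Theorem 4.26]). *Let $M$ be a discretely ordered ring with a function $x^y\colon M^+\times M^+\to M^+$. The following are equivalent.*

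*(a) $(M^+,x^y)\models\mathsf{IOpen}+\mathsf T_{x^y}$.*

*(b) $M$ is an integer part of a real closed field with an exponential that satisfies $\exp(x)\ge1+x$ for all $x$ and induces the given power function on $M^+$.*

### Previous work

Shepherdson [10] proved the corresponding theorem without exponentiation. Boughattas and Ressayre [1] and Jeřábek [4, 5] studied exponential versions. Carl and Krapp [2, 8] built exponential fields from Cauchy sequences over models of Peano arithmetic, and Kovalyov adapted their construction to prove Theorem 1. To my knowledge his is the only proof. The sequel [7] quotes the theorem and extends it to higher Bernoulli inequalities.

The difficult direction is (a)⇒(b). Once the underlying field is available, the proof in [6] takes fifteen numbered statements (4.11–4.25) and imports two results from [8]. It has six stages:

1. Construct $2^x$ for fractions $x$ by dyadic approximation.
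2. Extend it to the whole field by a second limit.
3. Prove surjectivity by a third limit, using (T9).
4. Construct $e$ by a fourth limit.
5. Change the base to $e$ and prove $e^x\ge1+x$, using continuity of $2^x$ and $\log_2$.
6. Recover the given power function.

### What is new

We replace these stages by one definition and one convergence lemma. The exponential sends $\lim n(q_n-1)$ to $\lim q_n^n$, and Lemma 2 says that, for $q_n\ge1$, either limit exists as soon as the other does. This gives both totality and surjectivity. The functional equation, independence of the approximating sequence, monotonicity and $\exp(x)\ge1+x$ each take a line or two. No auxiliary base, extension by continuity or separate construction of $e$ is needed. The proof also uses fewer axioms (Corollary 3).

The underlying formula is Euler's $e^x=\lim(1+x/n)^n$, whose treatment over $\mathbb R$ by Bernoulli's inequality is classical. That treatment relies on monotone convergence and the intermediate value theorem for continuous functions, which fail in non-Archimedean fields. Lemma 2 takes the place of both. The use of a completion follows [2, 6].

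We cite two classical facts. Both are also used in [6], and neither involves exponentiation.

**Shepherdson's theorem** [10]. *$M^+\models\mathsf{IOpen}$ if and only if $M$ is an integer part of a real closed field.*

**Scott's theorem** [9]. *Every real closed field is a dense subfield of a real closed field in which every Cauchy net converges.*

For the equivalence of the order-theoretic and Cauchy descriptions of Scott's completion, see [4, §2].

Sections 2 and 3 contain the whole proof of Theorem 1. An independent appendix treats the two one-directional theorems of [6].

## 2. Proof of (a)⇒(b)

Assume (a). Let $N=M^{>0}$ and $P=\{a/b: a,b\in N\}$.

### The field

By Shepherdson's theorem, $M$ is an integer part of a real closed field $R$. Let $K\supseteq R$ be given by Scott's theorem. Then $M$ is also an integer part of $K$. Indeed, given $x\in K$, choose $r\in R$ with $x-1<r<x$. One of $\lfloor r\rfloor$ and $\lfloor r\rfloor+1$ is the integer part of $x$.

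All sequences below are indexed by $N$. Limits are taken in $K$, with $\varepsilon$ ranging over $K^{>0}$. The usual rules for limits hold, and Cauchy sequences converge. Since $N$ is unbounded in $K$, we have $1/n\to0$.

### Powers of fractions

For $a,n\in N$, axioms (T3) and (T11) give $a^n\ge1+n(a-1)>0$. By (T5), the formula $(a/b)^n=a^n/b^n$ therefore defines $q^n\in P$ unambiguously for $q\in P$ and $n\in N$. Axioms (T5) and (T6) give
$$(pq)^n=p^nq^n,\qquad (q^m)^n=q^{mn}.$$
We also have
$$q^n\ge1+n(q-1),\qquad \frac1{q^n}\ge1-n(q-1).\tag{1}$$
The first inequality is (T11) divided by $y^{z+1}=y^zy$. The second follows by applying the first to $1/q$, since $1/q\ge2-q$. Finally, $p\le q$ implies $p^n\le q^n$, by the first inequality applied to $q/p$.

### The convergence lemma

**Lemma 2.** *Let $q_n\in P$ with $q_n\ge1$, and put $x_n=n(q_n-1)$ and $y_n=q_n^n$. Then $(x_n)$ converges if and only if $(y_n)$ converges.*

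*Proof.* We claim that for all $m,n\in N$,
$$\frac{y_m}{y_n}\ \ge\ 1+x_m-x_n-\frac{x_m^2}{m}.\tag{2}$$
To compare $y_m$ and $y_n$, we pass to the common exponent $mn$. Put
$$u=1+\frac{1/q_m-1}{n},\qquad v=1+\frac{q_n-1}{m}.$$
Then $0<u\le1\le v$, so $uv-1\le(u-1)+(v-1)$. By (1), $u^n\ge1/q_m$ and $v^m\ge q_n$, and hence $(uv)^{mn}\ge y_n/y_m$. Using (1) again,
$$\frac{y_m}{y_n}\ \ge\ 1-mn(uv-1)\ \ge\ 1-mn(u-1)-mn(v-1)\ =\ 1+\frac{x_m}{q_m}-x_n .$$
Since $x_m\ge0$ and $1/q_m\ge2-q_m=1-x_m/m$, this proves (2).

By (1), $0\le x_n\le y_n-1$. So if either sequence converges, then $(x_n)$ is eventually bounded and $x_m^2/m\to0$.

Suppose that $(y_n)$ converges. Its limit is at least $1$, so $y_m/y_n\to1$. For each $\varepsilon>0$, (2) gives $x_m-x_n\le\varepsilon$ for all large $m,n$. As $m$ and $n$ can be interchanged, $(x_n)$ is Cauchy.

Suppose that $(x_n)$ converges. For each $\varepsilon>0$, (2) gives $y_n-y_m\le\varepsilon y_n$ for all large $m,n$. Taking $\varepsilon=1/2$ and fixing a large $m$ shows that $(y_n)$ is eventually bounded by some $C$. Thus, for each $\varepsilon>0$, we have $y_n-y_m\le\varepsilon C$ for all large $m,n$. So $(y_n)$ is Cauchy. ∎

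### The exponential

Let $G$ be the set of pairs $(x,y)\in K\times K^{>0}$ for which some sequence $(q_n)$ in $P$ satisfies
$$n(q_n-1)\to x\qquad\text{and}\qquad q_n^n\to y.$$
We say that $(q_n)$ *represents* $(x,y)$. Note that then $q_n\to1$. We show that $G$ is the graph of the required exponential.

**Step 1: $G$ is a subgroup of $(K,+)\times(K^{>0},\cdot)$.** The constant sequence $1$ represents $(0,1)$. If $(p_n)$ represents $(x,y)$ and $(q_n)$ represents $(x',y')$, then
$$n\Big(\frac{p_n}{q_n}-1\Big)=\frac{n(p_n-1)-n(q_n-1)}{q_n}\to x-x',\qquad \Big(\frac{p_n}{q_n}\Big)^n\to\frac y{y'}.$$

**Step 2: $G$ projects onto both factors.** By Step 1, it suffices to reach every $x\ge0$ and every $y\ge1$.

Given $x\ge0$, put $q_n=1+\lfloor nx\rfloor/n^2\ge1$. Then $n(q_n-1)\to x$. By Lemma 2, $q_n^n$ converges to some $y\ge1$, and $(x,y)\in G$.

Given $y\ge1$ and $n\in N$, put $d=n^2$. Applying (T10) to $\lfloor yd^n\rfloor$ gives $z\in M^+$ with
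$$z^n\le yd^n<(z+1)^n.$$
Since $d^n<(z+1)^n$, we have $z\ge d$. Put $q_n=z/d\ge1$. By (1),
$$1\ \ge\ \frac{q_n^n}{y}\ >\ \frac1{(1+1/z)^n}\ \ge\ 1-\frac nz\ \ge\ 1-\frac1n .$$
Thus $q_n^n\to y$. By Lemma 2, $n(q_n-1)$ converges to some $x$, and $(x,y)\in G$.

**Step 3: $G$ is the graph of an exponential with $\exp(x)\ge1+x$.** Passing to the limit in (1) gives
$$y\ge1+x\quad\text{and}\quad 1/y\ge1-x\qquad\text{for all }(x,y)\in G.$$
In particular, $x=0$ forces $y=1$. By Steps 1 and 2, $G$ is therefore the graph of a surjective homomorphism $\exp\colon K\to K^{>0}$, and $\exp(x)\ge1+x$. It is strictly increasing, because $\exp(x)>1$ for $x>0$.

**Step 4: $\exp$ induces the given power function.** Let $a,k\in N$, and let $(q_n)$ represent $(\log a,a)$. We show that $(q_n^k)$ represents $(k\log a,a^k)$.

Suppose $t_n\to1$ with $t_n\in P$, and put $s_n=k(t_n-1)$. Then $s_n\to0$, and for large $n$, (1) gives
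$$s_n\ \le\ t_n^k-1\ \le\ \frac{s_n}{1-s_n}.$$
For $t_n=q_n$ we have $ns_n\to k\log a$, so $n(q_n^k-1)\to k\log a$. For $t_n=q_n^n/a$ we get $t_n^k\to1$, so $(q_n^k)^n=a^kt_n^k\to a^k$. Hence $\exp(k\log a)=a^k$.

The remaining cases are $a^0=1$ for $a\in M^+$, which is (T1), and $0^k=0^{k-1}\cdot0=0$ for $k\in N$. This proves (b). ∎

## 3. Proof of (b)⇒(a)

This direction is routine, and we argue essentially as in [6]. Shepherdson's theorem gives $\mathsf{IOpen}$. Axioms (T1)–(T8) hold because $\exp$ is an increasing isomorphism, and by the conventions for base $0$.

For (T9), take $y=\lfloor\log x/\log2\rfloor$. For (T10), take $z=\lfloor\exp((\log x)/y)\rfloor$ if $x>0$, and $z=0$ if $x=0$.

For (T11), we need $q^n\ge1+n(q-1)$ for $q>0$ and $n\in M^+$. This is trivial for $n=0$, so let $n\ge1$ and put $t=\log q$. From $1/q=\exp(-t)\ge1-t$ we get $qt\ge q-1$. Therefore
$$q^n=q\exp((n-1)t)\ \ge\ q+(n-1)qt\ \ge\ q+(n-1)(q-1)=1+n(q-1).$$
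This completes the proof of Theorem 1. ∎

**Corollary 3.** *Over $\mathsf{IOpen}$, the theory $\mathsf T_{x^y}$ is equivalent to the six axioms (T1), (T5), (T6), (T10), (T11) and $x^{y+1}=x^yx$. In particular, (T7), (T8) and (T9) are redundant.*

*Proof.* The six axioms follow from $\mathsf T_{x^y}$. Conversely, they imply (T3), since $1^x=(1^0)^x=1^0=1$. Section 2 uses only $\mathsf{IOpen}$, these six axioms and (T3). So every model of $\mathsf{IOpen}$ and the six axioms satisfies (b), and hence (a). ∎

## Appendix. The two sufficient conditions

Nothing above depends on this appendix. Kovalyov also gives two sufficient conditions for open induction in the expanded languages, strengthening results of [1].

Call a subset of an ordered field *simple* if it is a finite union of points and open intervals, possibly unbounded.

**Theorem 4** ([6, Theorems 3.1 and 3.8]). *Let $M$ be an integer part of an ordered field $R$ with an exponential. Terms below are built from $+,-,\cdot,\exp$ and parameters in $R$.*

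*(i) Suppose that $\exp(1)=2$ and that every one-variable term attains a maximum on every interval $[a,b]$. If $M^+$ is closed under $\exp$, then $(M^+,\exp)$ satisfies quantifier-free induction.*

*(ii) Suppose that $\{x:\exists\bar y\ t(x,\bar y)=0\}$ is simple for every term $t$, as the scheme $\mathsf{KTB}$ of [6] ensures. If $M^+$ is closed under $x^y$, then $(M^+,x^y)$ satisfies quantifier-free induction.*

The proof of (i) in [6] uses five results of van den Dries [3] and an ordinal induction. The proof below is self-contained. Its second step adapts Darboux's argument for derivatives, and its third is a form of the classical method of dividing by an exponential and differentiating (compare [3]). For (ii) we only condense Kovalyov's argument.

*Proof.* Simple sets are closed under Boolean operations. If an interval $(a,b)$ meets $M^+$, its least element in $M^+$ is $0$ or $\lfloor a\rfloor+1$. So for simple $S$, the set $S\cap M^+$ is empty or has a least element. It therefore suffices to show that every quantifier-free formula defines a set of this form, since induction then follows by taking a least counterexample.

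(i) Let $\mathcal T$ be the ring of functions $R\to R$ given by terms. Its members attain both maxima and minima on closed bounded intervals. Derivatives are defined by $\varepsilon$ and $\delta$ in $R$.

*Derivatives.* The function $\exp(x)-x$ equals $1$ at $0$ and at $1$. It is smaller at $1/2$, because $\exp(1/2)^2=2<9/4$. So it has a local minimum at some $c\in(0,1)$.

Put $\lambda=\exp(c)$ and $E(x)=\exp(\lambda x)$. Comparing the values at $c+\lambda h$ and $c$ gives $E(h)\ge1+h$ for small $|h|$. Hence
$$1+h\le E(h)=1/E(-h)\le1/(1-h)$$
for small $|h|$. Thus $E'(0)=1$, and so $E'=E$.

The ring $\mathcal T$ is generated from $R[x]$ by ring operations and $E$, so it is closed under differentiation. Rolle's theorem and the mean value theorem for $\mathcal T$ follow from the existence of extrema in the usual way.

*Intermediate values.* Suppose that $f\in\mathcal T$ has no zero in $[a,b]$, but $f(a)<0<f(b)$. On $[a,b]$, the function $f^2$ has a positive minimum and $f'$ is bounded. So $|f'|<C|f|$ there for some $C>0$.

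Let $g(x)=f(x)E(Cx)$. Then $g'=(f'+Cf)E(Cx)$ has the same sign as $f$ on $[a,b]$. Thus $g'(a)<0<g'(b)$, and $g'$ has no zero in between. So $g$ has no minimum on $[a,b]$, a contradiction. Replacing $f$ by $-f$ covers the opposite signs.

*Signs.* Call $f\in\mathcal T$ *tame* if the sets $\{f>0\}$, $\{f=0\}$ and $\{f<0\}$ are simple. It remains to show that every $f\in\mathcal T$ is tame.

If $f'$ is tame, then $R$ splits into finitely many points and intervals on each of which $f$ is constant or strictly monotone. By the intermediate value property, $f$ is then tame. For $h\in\mathcal T$, define the additive operator
$$D_hf=f'+h'f=E(-h)\,\big(E(h)f\big)'.$$
Since $E$ is positive, $f$ is tame whenever $D_hf$ is. So it suffices to show that every $f$ is sent to $0$ by a finite composite of such operators.

Call a subring $A\subseteq\mathcal T$ *good* if it is closed under differentiation and each of its elements is sent to $0$ by a composite of operators $D_h$ with $h\in A$. The ring $R[x]$ is good, using $D_0$.

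Suppose that $A$ is good and $g\in A$. The ring $A[E(g)]$ is closed under differentiation, and its elements are finite sums $\sum_j a_jE(g_j)$ with $a_j,g_j\in A$. We have
$$D_h\big(aE(g_j)\big)=(D_{h+g_j}a)\,E(g_j).$$
So the operators $D_h$ with $h\in A$ preserve each set $A\cdot E(g_j)$, and a suitable composite of them sends any chosen summand to $0$. Removing the summands one at a time shows that $A[E(g)]$ is good.

Every $f\in\mathcal T$ lies in a ring obtained from $R[x]$ by finitely many such adjunctions. This proves (i).

(ii) The graph of the induced power function is existentially definable in $(R,\exp)$. Naming each subterm by a new variable therefore turns a quantifier-free formula with $x^y$ into an existential formula of $(R,\exp)$ that agrees with it on $M^+$.

Remove negations and weak inequalities by trichotomy. Positive elements are squares, since $\exp(w)=\exp(w/2)^2$, so each $s>0$ can be replaced by $\exists w\,(sw^2=1)$. Combine conjunctions of equations by sums of squares, and disjunctions by products. The result has the form $\exists\bar y\ t(x,\bar y)=0$, and so defines a simple set. ∎

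## References

[1] S. Boughattas and J.-P. Ressayre, *Arithmetization of the field of reals with exponentiation (extended abstract)*, RAIRO Theor. Inform. Appl. 42 (2008), 105–119.

[2] M. Carl and L. S. Krapp, *Models of true arithmetic are integer parts of models of real exponentiation*, J. Log. Anal. 13 (2021).

[3] L. van den Dries, *Exponential rings, exponential polynomials and exponential functions*, Pacific J. Math. 113 (1984), 51–66.

[4] E. Jeřábek, *Models of $\mathsf{VTC}^0$ as exponential integer parts*, arXiv:2209.01197.

[5] E. Jeřábek, *On the theory of exponential integer parts*, arXiv:2404.06888.

[6] K. Kovalyov, *Analogues of Shepherdson's Theorem for a language with exponentiation*, arXiv:2306.02012.

[7] K. Kovalyov, *On a fragment of the universal theory of the real exponential field and $x^y$-integer parts of its models*, arXiv:2612.01938.

[8] L. S. Krapp, *Algebraic and Model Theoretic Properties of O-minimal Exponential Fields*, doctoral thesis, Universität Konstanz, 2019.

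[9] D. Scott, *On completing ordered fields*, in: Applications of Model Theory to Algebra, Analysis, and Probability, Holt, Rinehart and Winston, 1969, 274–278.

[10] J. C. Shepherdson, *A non-standard model for a free variable fragment of number theory*, Bull. Acad. Polon. Sci. 12 (1964), 79–86.
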